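\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\K}{\widetilde{\mathcal{K}}}
\renewcommand{\c}{\mathbf{c}}
\renewcommand{\d}{\mathbf{d}}
\renewcommand{\r}{\mathbf{r}}
\renewcommand{\u}{\mathbf{u}}
\renewcommand{\v}{\mathbf{v}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cs}{\mathbf{S}}
\newcommand{\ca}{\mathbf{A}}
\newcommand{\f}{\infty}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
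\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}

\title[The $\beta$-transformation with a hole at $0$]{The $\beta$-transformation with a hole at $0$: the exceptional set and joint continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\beta>1$ and $t\in[0,1)$, let $K_\beta(t)$ be the set of points whose orbit under $x\mapsto\beta x\pmod 1$ avoids $[0,t)$, and let $\tau(\beta)$ be the least $t$ with $\dim_HK_\beta(t)=0$. Allaart and Kong proved that $\tau$ is real-analytic off a closed set $Z$ of zero Hausdorff dimension, and left open whether $\dim_HK_\beta(t)$ is jointly continuous. We show that (i) for every gauge function $g$, the measure $\cH^g(Z)$ is zero or infinite according as an explicit series diverges or converges, the critical scale being $(\log 1/r)^{-\ka}$, where $\zeta(\ka-1)=2\zeta(\ka)$; (ii) $\tau$ is differentiable at no point of $Z$, has bounded variation on bounded intervals, and has no singular continuous part; and (iii) $\dim_HK_\beta(t)$ is jointly continuous, with modulus of continuity $(2+o(1))\log\log(1/\de)/\log(1/\de)$ on compact sets of bases. The constant $2$ is best possible.
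\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta>1$ and let $T_\beta(x)=\beta x-\lfloor\beta x\rfloor$ on $[0,1)$. The hole $[0,t)$ determines the \emph{survivor set}
\[
K_\beta(t):=\{x\in[0,1): T_\beta^n(x)\ge t\ \ \forall n\ge0\}.
\]
Its dimension $\eta_\beta(t):=\dim_HK_\beta(t)$ is non-increasing in $t$ and vanishes from the \emph{critical value} $\tau(\beta):=\min\{t>0:\eta_\beta(t)=0\}$ onward. Following work of Kalle et al.~\cite{KKLL}, Allaart and Kong computed $\tau(\beta)$ for $\beta\le2$ in \cite{AK1} and for all $\beta>1$ in \cite{AK2}. Their main theorem \cite[Theorem 1.1]{AK2} says that $\tau$ is left continuous, that its discontinuities are upward jumps, and that it is real-analytic, strictly convex and strictly decreasing on each component of an explicit open set $O$ (recalled in Section \ref{sec:prelim}) whose complement
\[
Z:=(1,\f)\setminus O
\]
has Hausdorff dimension zero.

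In this article we sharpen that theorem. We first find the exact size of $Z$. Let $\varphi$ be Euler's totient function, and let $\ka\approx2.479$ be the unique number greater than $2$ with
\begin{equation}\label{eq:kappa}
\sum_{q=2}^\f\frac{\varphi(q)}{q^\ka}=1,\qquad\text{that is,}\qquad\zeta(\ka-1)=2\zeta(\ka).
\end{equation}
A \emph{gauge} is a non-decreasing function $g$ on $[0,\f)$ with $g(0)=g(0+)=0$ and $g(r)>0$ for $r>0$. We write $\cH^g$ for the associated Hausdorff measure.

\begin{theorem}\label{thm:size}
Let $B\subset(1,\f)$ be a compact interval whose interior meets $Z$.
\begin{enumerate}[{\rm(i)}]
\item As $\de\to0$, the least number of intervals of length $\de$ needed to cover $Z\cap B$ lies between two positive multiples of $(\log1/\de)^\ka$.
\item Let $g$ be any gauge. If the series
\begin{equation}\label{eq:series}
\sum_{n=1}^\f\frac1n\big(n^\ka g(e^{-n})\big)^{1-\ka}
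\end{equation}
diverges, then $\cH^g(Z)=0$. If it converges, then $\cH^g$ is infinite, and not even $\si$-finite, on $Z\cap B$.
\end{enumerate}
\end{theorem}

Thus no gauge gives $Z$ positive finite measure. For example, if $g(r)$ equals $(\log1/r)^{-\ka}(\log\log1/r)^u$ near $0$, then $\cH^g(Z)=0$ for $u\le1/(\ka-1)$ and $\cH^g(Z)=\f$ otherwise.

Our second result shows that $O$ cannot be enlarged, and that $\tau$ can be recovered from its derivative and its jumps.

\begin{theorem}\label{thm:tau}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The function $\tau$ is differentiable at $\beta$ if and only if $\beta\in O$.
\item For every $\beta>1$, $\tau$ has bounded variation on $(1,\beta]$, and
\[
\tau(\beta)=\int_1^\beta\tau'(x)\,dx+\sum_{1<x<\beta}\big(\tau(x+)-\tau(x)\big).
\]
\end{enumerate}
\end{theorem}

It is left open in \cite[Remark 1.2]{AK2} whether $\eta_\beta(t)$ is jointly continuous in spite of the jumps of $\tau$. We prove that it is, and find the optimal modulus of continuity. Put
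\[
\Omega(\de):=\frac{\log\log(1/\de)}{\log(1/\de)}.
\]

\begin{theorem}\label{thm:joint}
The map $(\beta,t)\mapsto\eta_\beta(t)$ is continuous on $(1,\f)\times[0,1)$. More precisely:
\begin{enumerate}[{\rm(i)}]
\item For each compact interval $B\subset(1,\f)$ we have, as $\de\to0$,
\[
|\eta_\beta(t)-\eta_{\beta'}(t')|\le(2+o(1))\,\Omega(\de),
\]
uniformly over $\beta,\beta'\in B$ and $t,t'\in[0,1)$ with $|\beta-\beta'|\le\de$ and $|t-t'|\le\de$.
\item If $\beta$ is the right endpoint of a component of $O$, then
\[
\eta_\beta(\tau(\beta)-\de)=(2+o(1))\,\Omega(\de).
\]
\end{enumerate}
\end{theorem}

\subsection{Related literature}
Allaart and Kong split $Z$ into a finitely and an infinitely renormalizable part. They obtain packing dimension zero for the former and Hausdorff dimension zero for the latter \cite[Theorem 3.2]{AK2}. It is the latter part that produces the exponent $\ka$. The set of all bases whose expansion of $1$ generates a subshift of zero entropy also has packing dimension zero; see Huang et al.~\cite[Lemma 8.3]{HJXZ}. Theorem \ref{thm:size} concerns a much finer scale. The existence of an exact gauge has been studied for other tree-like sets, for instance by Watanabe \cite{W} for Galton--Watson trees. Our product formula for $\tau$ on $Z$ (Proposition \ref{prop:product}) is the analogue of the products found by Glendinning and Sidorov \cite{GS} for the lengths of critical holes of the doubling map.

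For a fixed map, continuity of the dimension in the hole goes back to Urba\'nski \cite{U}; see also Raith \cite{R}. H\"older estimates at parameters of positive entropy were proved by Bandtlow and Rugh \cite{BR}, Carminati and Tiozzo \cite{CT}, and Kuang, Li and Xiao \cite{KLX}. For a fixed integer base, the order $\Omega(\de)$ at the critical value appears in \cite{CT}. Continuity of the entropy of binary lexicographic subshifts is treated by Labarca and Moreira \cite{LM} and by Lu, Steiner and Zou \cite{LSZ}. So the bare continuity in Theorem \ref{thm:joint} is close to known results, at least for $\beta\le2$. The main content of that theorem is the uniform modulus with its sharp constant.

Several of our tools are classical. Lemma \ref{lem:kneading} is a form of the kneading identity of Milnor and Thurston \cite{MT}; compare \cite{GH,KLX}. Lemma \ref{lem:retract} uses the familiar device of truncating a map. Desubstitution of lexicographic subshifts is used in \cite{LM,GS,KSZ}.

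\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation and states the results of \cite{AK2} on which we rely. Section \ref{sec:product} contains the product formula and estimates for the lengths and the number of basic intervals. Theorems \ref{thm:size} and \ref{thm:tau} are proved in Sections \ref{sec:size} and \ref{sec:tau}. In Section \ref{sec:entropy} we prove a uniform stability estimate for the entropy of lexicographic subshifts, from which Theorem \ref{thm:joint} is deduced in Section \ref{sec:joint}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Expansions and the symbolic survivor set}
All sequences are bounded sequences of non-negative integers. They are ordered lexicographically, and $\si$ is the left shift. For $|z|<1$ put $\pi_z(\x):=\sum_{i\ge1}x_iz^i$, and let $(\x)_\beta:=\pi_{1/\beta}(\x)$. For $\c\lle\d$ define
\[
\Sigma(\c,\d):=\{\x:\c\lle\si^k\x\lle\d\ \ \forall k\ge0\},\qquad
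\ga(\c,\d;z):=1+\pi_z(\c)-\pi_z(\d).
\]
The topological entropy of a subshift $X$ is $h(X)$, with $h(\emptyset):=0$. By the variational principle, $h(X)\le h(X')$ whenever $X\setminus X'$ is countable.

Let $b(t,\beta)$ be the greedy expansion of $t$, and $\al(\beta)$ the quasi-greedy expansion of $1$. We use the following standard facts (see \cite{P} and \cite[Section 4]{AK2}). The map $\al$ is strictly increasing. A sequence $\x$ is the greedy expansion of a point of $[0,1)$ if and only if $\si^k\x\prec\al(\beta)$ for all $k\ge 0$, or equivalently $(\si^k\x)_\beta<1$ for all $k\ge0$. The map $\x\mapsto(\x)_\beta$ is non-decreasing on $\Sigma(0^\f,\al(\beta))$. Hence $\K_\beta(t):=\Sigma(b(t,\beta),\al(\beta))$ satisfies
\begin{equation}\label{eq:sandwich}
\{\x:t\le(\si^k\x)_\beta<1\ \forall k\}\subseteq\K_\beta(t)\subseteq\{\x:t\le(\si^k\x)_\beta\le1\ \forall k\},
\end{equation}
and the first inclusion omits only countably many sequences. Raith's formula \cite[Lemma 6.2]{AK2} reads
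\begin{equation}\label{eq:raith}
\eta_\beta(t)=h(\K_\beta(t))/\log\beta.
\end{equation}

Throughout, $B=[\beta_0,\beta_1]$ is a compact subinterval of $(1,\f)$, and $L$ is a common Lipschitz constant on $B$ for the functions $\beta\mapsto(\x)_\beta$ with all $x_i\le\beta_1$. The letter $C$ denotes positive constants that may depend on $B$ and may change from line to line.

\subsection{Farey words and substitutions}
For a word $\w$, the words $\w^\pm$ are obtained by adding $\pm1$ to its last digit, and $\L(\w)$ is its largest cyclic permutation. The \emph{Farey word} of \emph{slope} $\rho=p/q\in(0,1)$, in lowest terms, is the word $\r$ with digits $\lfloor i\rho\rfloor-\lfloor(i-1)\rho\rfloor$, $1\le i\le q$. Replacing floors by ceilings gives $\L(\r)$. The set $\cF$ of Farey words has $\varphi(q)$ elements of each length $q\ge2$. Let $\theta$ add $1$ to every digit, and let $\cF_e$ consist of the one-digit words $1,2,\dots$ and the words $\theta^k(\r)$ with $k\ge0$, $\r\in\cF$. For $\s\in\cF_e$, the word $\L(\s)$ is $\s^-$ with its first digit raised by one.

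Let $\s\ne0$ be a Lyndon word, that is, a word strictly smaller than its other cyclic permutations. For a binary word or sequence $\x$, put $x_0:=1-x_1$, and let $\Phi_\s(\x)$ be the concatenation whose $i$-th block is
\[
\s^-,\quad\L(\s),\quad\L(\s)^+,\quad\s\qquad\text{according as}\qquad x_{i-1}x_i=10,\quad00,\quad01,\quad11.
\]
The map $\Phi_\s$ is strictly increasing. For $\r\in\cF$ the word $\s\bullet\r:=\Phi_\s(\r)$ is again Lyndon, and $\Phi_\s$ sends the four blocks of $\r$ to the corresponding blocks of $\s\bullet\r$ \cite[Lemma 2.5]{AK2}. The two digits at each junction of blocks in $\Phi_\r(\x)$ differ, so $\Phi_\s$ acts on $\Phi_\r(\x)$ block by block. Thus $\Phi_{\s\bullet\r}=\Phi_\s\circ\Phi_\r$. Set
\[
\La_e:=\{\s_1\bullet\dots\bullet\s_m: m\ge1,\ \s_1\in\cF_e,\ \s_2,\dots,\s_m\in\cF\}.
\]

\subsection{Basic intervals}
For $\cs\in\La_e$ define three bases by
\[
\al(\beta_\ell^\cs)=\L(\cs)^\f,\qquad\al(\beta_*^\cs)=\Phi_\cs(10^\f),\qquad\al(\beta_r^\cs)=\Phi_\cs(1^\f).
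\]
Put $I^\cs:=[\beta_\ell^\cs,\beta_*^\cs]$ and $J^\cs:=[\beta_\ell^\cs,\beta_r^\cs]$. The set $O$ is the union of the interiors of the \emph{basic intervals} $I^\cs$. Let
\[
E:=(1,\f)\setminus\bigcup_{\s\in\cF_e}J^\s,\qquad E^\cs:=(J^\cs\setminus I^\cs)\setminus\bigcup_{\r\in\cF}J^{\cs\bullet\r},
\]
and let $E_\f$ be the set of bases lying in infinitely many $J^\cs$.

\begin{theorem}[{Allaart and Kong \cite[Section 3]{AK2}}]\label{thm:AK}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The intervals $J^\s$, $\s\in\cF_e$, are disjoint. For $\cs\in\La_e$, the intervals $J^{\cs\bullet\r}$, $\r\in\cF$, are disjoint subsets of $J^\cs\setminus I^\cs$.
\item $Z$ is the union of $E$, $E_\f$, the sets $E^\cs$ and the endpoints of the basic intervals. It has Hausdorff dimension zero.
\item On $I^\cs$ we have $\tau(\beta)=(\cs^-\L(\cs)^\f)_\beta=(\Phi_\cs(0^\f))_\beta$. For $\beta\in E^\cs$ there is a binary sequence $\x$ with $\al(\beta)=\Phi_\cs(1\x)$ and $\tau(\beta)=(\Phi_\cs(0\x))_\beta$. For all $\beta$ we have $\tau(\beta)\le1-1/\beta$, with equality on $E$.
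\item $\tau$ is left continuous, and is continuous except at the points $\beta=\beta_r^\cs$. At such a point, $\tau(\beta)=(\cs0^\f)_\beta$ and $\tau(\beta+)=(\cs^\f)_\beta$.
\end{enumerate}
\end{theorem}

\section{The critical value on the exceptional set}\label{sec:product}

The values of $\tau$ on $Z$ are given by a single formula, which involves only the lengths of the words.

\begin{proposition}\label{prop:product}
For every $\beta\in Z$,
\[
\tau(\beta)=\Big(1-\frac1\beta\Big)\prod_{\cs\in\La_e:\ \beta_\ell^\cs<\beta\le\beta_r^\cs}\big(1-\beta^{-|\cs|}\big).
\]
Consequently, $\tau(\beta)\ge(1-1/\beta)\prod_{j\ge0}(1-\beta^{-2^j})$ for all $\beta>1$.
\end{proposition}

\begin{proof}
Let $\s\in\cF_e$ have length $q$. The $i$-th block of $\Phi_\s(\x)$ arises from $\s^-$ by adding $1-x_{i-1}$ to the first digit and $x_i$ to the last. So $\pi_z(\Phi_\s(\x))-zx_1-(1-z)\pi_{z^q}(\x)$ does not depend on $\x$. For binary $\c,\d$ with $c_1=0$ and $d_1=1$ this gives
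\begin{equation}\label{eq:gamma-renorm}
\ga(\Phi_\s(\c),\Phi_\s(\d);z)=(1-z)\,\ga(\c,\d;z^q).
\end{equation}
Let $\cs=\s_1\bullet\dots\bullet\s_m$, $Q_0:=1$ and $Q_j:=|\s_1|\cdots|\s_j|$. Since $\ga(0\x,1\x;z)=1-z$, iteration yields
\begin{equation}\label{eq:PS}
\ga(\Phi_\cs(0\x),\Phi_\cs(1\x);1/\beta)=P_\cs(\beta):=\prod_{j=0}^m(1-\beta^{-Q_j}).
\end{equation}
As $(\al(\beta))_\beta=1$, Theorem \ref{thm:AK} (iii) shows that $\tau=P_\cs$ on $E^\cs\cup\{\beta_*^\cs\}$, as claimed. At $\beta=\beta_\ell^\cs$ we have $(\L(\cs)^+0^\f)_\beta=1$. Since $\Phi_\cs(10^\f)=\L(\cs)^+\Phi_\cs(0^\f)$, equation \eqref{eq:PS} with $\x=0^\f$ becomes $(1-\beta^{-Q_m})\tau(\beta)=P_\cs(\beta)$, which is again the claim. On $E$ the product is empty. A point $\beta\in E_\f$ is a continuity point of $\tau$, and it is the limit of the points $\beta_*^\cs$ with $\beta\in J^\cs$ (see Lemma \ref{lem:length} (i) below). So the formula follows there by passing to the limit.

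The lower bound holds on $Z$ because $Q_j\ge2^{j-1}$. It extends from $\beta_*^\cs$ to $I^\cs$, since $\tau$ decreases on $I^\cs$ while the bound increases.
\end{proof}

A \emph{gap of order $N$} is a component $G$ of the set obtained from $(0,1)$ by deleting all fractions with denominator at most $N$. There are at most $N^2$ such gaps. If the endpoints of $G$ have denominators $q,q'$, then $N<q+q'\le2N$. The fractions in $G$ correspond to the coprime pairs $(i,j)\in\N^2$ and have denominators $iq+jq'$.

Let $\Theta$ be one of the maps $\Phi_\cs$ $(\cs\in\La_e)$ or $\theta^k$ $(k\ge0)$. It multiplies lengths by $|\Theta|:=|\cs|$ or $1$, respectively. The sequence $\L(\r)^\f$ has partial sums $\lceil i\rho\rceil$, so the intervals $J^{\Theta(\r)}$, $\r\in\cF$, are ordered like the slopes of the words $\r$. Let $J(\Theta,G)$ be the convex hull of the union of those with slope in $G$.

\begin{lemma}\label{lem:length}\mbox{}
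\begin{enumerate}[{\rm(i)}]
\item If $\al(\beta)$ and $\al(\beta')$ share their first $n$ digits, then $|\beta-\beta'|\le\max\{\beta,\beta'\}^{2-n}$. This applies with $n=|\cs|-1$ to any $\beta,\beta'\in J^\cs$.
\item If $G$ is a gap of order $N$, the first $N|\Theta|$ digits of $\al(\beta)$ are constant on $J(\Theta,G)$.
\item If $I^\cs\subseteq B$, then $|I^\cs|\ge C^{-1}\beta_1^{-|\cs|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $\beta<\beta'$ and $n\ge1$. The common prefix $\w$ has $w_1\ge1$, so
\[
1/\beta-1/\beta'\le(\w0^\f)_\beta-(\w0^\f)_{\beta'}\le1-\big(1-(\beta')^{-n}\big).
\]

(ii) At the endpoints of $J^{\Theta(\r)}$, the expansions of $1$ are $\Theta(\L(\r)^\f)$ and $\Theta(\L(\r)^+\r^\f)$. If $\r$ has slope $\rho\in G$, then $|\r|>N$, and the numbers $\lceil i\rho\rceil$, $i\le N$, depend only on $G$.

(iii) The function $\beta\mapsto(\L(\cs)^+0^\f)_\beta$ takes the value $1$ at $\beta_\ell^\cs$ and the value $1-(\beta_*^\cs)^{-|\cs|}\tau(\beta_*^\cs)$ at $\beta_*^\cs$. It is $L$-Lipschitz, and $\inf_B\tau>0$ by Proposition \ref{prop:product}.
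\end{proof}

To count the words of $\La_e$, consider the tree of finite \emph{strings} $R=(\r_1,\dots,\r_m)\in\cF^m$, $m\ge0$. Put $\|R\|:=|\r_1|\cdots|\r_m|$, and say that $R$ has \emph{level} $t$ if $2^t\le\|R\|<2^{t+1}$. A child has a higher level than its parent. By \eqref{eq:kappa}, $(|\r|^{-\ka})_{\r\in\cF}$ is a probability vector. Under the product measure $\mathbb P$ on $\cF^\N$, the cylinder of $R$ has measure $\|R\|^{-\ka}$, which we call the \emph{weight} of $R$.

\begin{lemma}\label{lem:tree}
Let $\cT$ be a nonempty prefix-closed set of strings. Suppose that for each $R\in\cT$ and $q\ge2$, at least half of the children $(R,\r)$ with $|\r|=q$ lie in $\cT$. Let $m_t$ be the total weight of the strings of level $t$ in $\cT$. Let $M_t$ be the total weight of the strings in $\cT$ that have level at least $t$ and have no proper prefix of level at least $t$. Then $\vartheta_1M_t\le m_t\le M_t$, with an absolute constant $\vartheta_1>0$.
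\end{lemma}

\begin{proof}
The upper bound and the case $t=0$ are clear. For $t\ge1$, group the strings by their parent $R$ and put $x:=2^t/\|R\|>1$. It suffices to note that
\[
\sum_{q\ge x}\varphi(q)q^{-\ka}\qquad\text{and}\qquad\sum_{x\le q<2x}\varphi(q)q^{-\ka}
\]
are both comparable to $x^{2-\ka}$, because $\sum_{q\le x}\varphi(q)\sim3x^2/\pi^2$.
\end{proof}

For the full tree $M_t=1$, so the number of strings of level $t$ is comparable to $2^{t\ka}$. A word $\cs\in\La_e$ with $J^\cs\cap B\neq\emptyset$ is determined, up to boundedly many choices, by a string $R$ with $\|R\|=|\cs|$. Hence for $x\ge1$,
\begin{equation}\label{eq:count}
\#\{R:\|R\|\le x\}\asymp x^\ka,\qquad\#\{\cs\in\La_e:|\cs|\le x,\ J^\cs\cap B\ne\emptyset\}\le Cx^\ka.
\end{equation}

\section{Proof of Theorem \ref{thm:size}}\label{sec:size}

The basic intervals are closed and disjoint, and their union is dense. So every neighborhood of a point of $Z$ meets infinitely many of them. By Lemma \ref{lem:length} (i), the interval $B$ in Theorem \ref{thm:size} therefore contains some $J^{\cs_0}$.

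\begin{proof}[Proof of Theorem \ref{thm:size} (i)]
Remove from $B$ the interiors of all $I^\cs$ with $|\cs|\le n$. By \eqref{eq:count}, at most $Cn^\ka$ intervals remain. Since $Z$ is Lebesgue null, their total length is $\sum_{|\cs|>n}|I^\cs\cap B|\le C\beta_0^{-n/2}$. This gives the upper bound. Conversely, for large $n$ there are at least $C^{-1}n^\ka$ intervals $I^\cs\subseteq J^{\cs_0}$ with $|\cs|\le n$. Their left endpoints lie in $Z$ and are $C^{-1}\beta_1^{-n}$-separated, by Lemma \ref{lem:length} (iii).
\end{proof}

We turn to (ii). Since $g$ is monotone, for any constants $a,b>0$ the series \eqref{eq:series} converges if and only if
\begin{equation}\label{eq:dyadic}
\sum_{j\ge0}\psi_j^{1-\ka}<\f,\qquad\text{where}\quad\psi_j:=2^{j\ka}g\big(ae^{-b2^j}\big).
\end{equation}

For the rest of the section fix $\cs_0\in\La_e$ and write $J^{\cs_0}=[\beta_0,\beta_1]$. For $R=(\r_1,\dots,\r_m)$ put $\cs(R):=\cs_0\bullet\r_1\bullet\dots\bullet\r_m$ and $J(R,G):=J(\Phi_{\cs(R)},G)$. The nested intervals $J^{\cs(R)}$ identify $\cF^\N$ with $X:=E_\f\cap J^{\cs_0}$. Let $\mu$ be the image of $\mathbb P$ on $X$.

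A \emph{cell of rank $n$} is an interval $J(R,G)$ with $\|R\|\le n$ and $G$ a gap of order $\lfloor n/\|R\|\rfloor$. Each point of $X$ lies in a cell of rank $n$: take for $R$ the longest prefix of its coding with $\|R\|\le n$. These cells are disjoint. This is clear if the two strings are equal or incomparable. If $R'$ extends $(R,\r)$ and $\|R'\|\le n$, then the slope of $\r$ lies in no gap of order $\lfloor n/\|R\|\rfloor$, so $J^{\cs(R')}$ misses the cells of $R$. By Lemma \ref{lem:length}, each cell $\Delta$ of rank $n$ satisfies
\begin{equation}\label{eq:cell-length}
C^{-1}\beta_1^{-2n|\cs_0|}\le|\Delta|\le\beta_1^2\beta_0^{-n/2}.
\end{equation}
For the lower bound, note that a gap of order $N$ contains a fraction with denominator at most $2N$.

\begin{lemma}\label{lem:heavy}
For all $n\in\N$ and $T>0$, the cells $\Delta$ of rank $n$ with $\mu(\Delta)>Tn^{-\ka}$ have total measure at most $CT^{1-\ka}$.
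\end{lemma}

\begin{proof}
Let the endpoints of $G$ have denominators $q\le q'$. Then $q'>n/(2\|R\|)$, and since $\ka>2$,
\[
\mu(J(R,G))\le\|R\|^{-\ka}\sum_{i,j\ge1}(iq+jq')^{-\ka}\le C\|R\|^{-\ka}\frac{(q')^{1-\ka}}q\le\frac{Cn^{1-\ka}}{q\|R\|}.
\]
So the cells in question have $q\|R\|\le x:=Cn/T$. Given $R$ and $q$, there are at most $2q$ choices of $G$. By \eqref{eq:count}, the total measure is at most
\[
Cn^{1-\ka}\sum_{\|R\|\le x}\frac{x}{\|R\|^2}\le Cn^{1-\ka}x^{\ka-1}\le CT^{1-\ka}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size} (ii), convergent case]
Choose $\cs_0$ with $J^{\cs_0}\subseteq B$. Let $l_j$ be the lower bound in \eqref{eq:cell-length} for $n=2^j$, and fix $\ep>0$. Let $X_k$ be the set of points of $X$ whose cell of rank $2^j$ has measure at most $\ep g(l_{j+1})$ for every $j\ge k$. Lemma \ref{lem:heavy} and \eqref{eq:dyadic} give $\mu(X_k)\to1$.

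A set $U$ with $l_{j+1}\le\operatorname{diam}U<l_j$ meets at most two cells of rank $2^j$. If $j\ge k$, the outer measure of $U\cap X_k$ is thus at most $2\ep g(\operatorname{diam}U)$. It follows that $\mu^*(F\cap X_k)\le2\ep\cH^g(F)$ for every set $F$. Letting $k\to\f$ and then $\ep\to0$, we see that all sets of finite $\cH^g$-measure are $\mu$-null. Hence $X\subseteq Z\cap B$ is not a countable union of such sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size} (ii), divergent case]
There are $O(n^2)$ Farey words of length at most $n$. So the argument used for (i) covers each $E^\cs$, and the part of $E$ in any compact interval, by $O(n^2)$ intervals of length $ae^{-bn}$, for suitable $a,b>0$. Divergence in \eqref{eq:dyadic} forces $\psi_j\le j^2$ infinitely often, so $\liminf2^{(2-\ka)j}\psi_j=0$. Hence these sets are $\cH^g$-null.

It remains to prove that $\cH^g(X)=0$ for an arbitrary $\cs_0$. We repeatedly prune from the tree the words of very small slope. Together they carry much weight, but they fit in one short interval.

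Take $\psi_j:=2^{j\ka}g(\beta_1^2\beta_0^{-2^{j-1}})$ and $\la:=2^{1-\ka}$. Fix $\vartheta\in(0,1)$ so small that
\begin{equation}\label{eq:vartheta}
(1-\vartheta)2^{\ka-2}>1\qquad\text{and}\qquad\vartheta_1\sum_{q>2^k}q^{-\ka}\ge\vartheta\la^k\quad\forall k\ge1.
\end{equation}
Given $\ep>0$, put $u_0:=1$ and define recursively
\[
k_t:=\inf\{k\ge0:\psi_{t+k}\le\ep2^ku_t^{-1/2}\},\qquad u_{t+1}:=u_t(1-\vartheta\la^{k_t}),
\]
where $\inf\emptyset=\f$ and $\la^\f=0$. Since $u_t^{1/2}-u_{t+1}^{1/2}\ge\frac\vartheta2\la^{k_t}u_t^{1/2}$,
\begin{equation}\label{eq:telescope}
\sum_{t\ge0}\la^{k_t}u_t^{1/2}\le2/\vartheta.
\end{equation}

We claim that $k_T=0$ for some $T$. Suppose not. Put $a_j:=\psi_j^{1-\ka}$ and $y_t:=\ep^{1-\ka}u_t^{(\ka-1)/2}$, so that $k_t$ is the least $k$ with $a_{t+k}\ge\la^ky_t$. For each $j$, either $a_j<\la^jy_0$, or there is a largest $t\le j$ with $a_j\ge\la^{j-t}y_t$. In the second case $j-t\ge k_t\ge1$, and maximality gives $a_j<\la^{j-t-1}y_{t+1}\le\la^{j-t-1}y_t$. Hence
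\[
\sum_ja_j\le\frac{y_0}{1-\la}+\frac1{\la(1-\la)}\sum_t\la^{k_t}y_t.
\]
The right side is finite by \eqref{eq:telescope}, because $y_t\le\ep^{1-\ka}u_t^{1/2}$. This contradicts divergence and proves the claim.

Let $T$ be minimal with $k_T=0$. For each string $R$ of level $t<T$, delete the children $(R,0^{q-1}1)$ with $q>2^{k_t}$, together with their descendants. Only lengths $q\ge3$ are affected, and for these $\varphi(q)\ge2$. So Lemma \ref{lem:tree} applies to the remaining tree $\cT$. For $t<T$ we get
\[
M_{t+1}=M_t-m_t\sum_{q>2^{k_t}}q^{-\ka}\le M_t(1-\vartheta\la^{k_t}).
\]
Thus for $t\le T$ we have $M_t\le u_t$, and $\cT$ has at most $2^{(t+1)\ka}u_t$ strings of level $t$.

Cover $X$ by two families. The first consists of the intervals $J(R,(0,2^{-k_t}))$, where $R\in\cT$ has level $t<T$ and $k_t<\f$. It covers the points whose coding leaves $\cT$. Since $(0,2^{-k_t})$ is a gap of order $2^{k_t}$, Lemma \ref{lem:length} and \eqref{eq:telescope} bound the sum of $g(|\cdot|)$ over this family by
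\[
\sum_{t<T,\ k_t<\f}2^{(t+1)\ka}u_t\,2^{-(t+k_t)\ka}\psi_{t+k_t}\le2^\ka\ep\sum_t\la^{k_t}u_t^{1/2}\le C\ep.
\]
The second family consists of the cells $J(R,G)$ of rank $2^T$ with $R\in\cT$. Since $u_t\le(1-\vartheta)^{t-T}u_T$, by \eqref{eq:vartheta} their number is at most
\[
\sum_{t\le T}2^{(t+1)\ka}u_t\,2^{2(T-t)}\le C2^{T\ka}u_T.
\]
By \eqref{eq:cell-length} they contribute at most $Cu_T\psi_T\le C\ep$. The constants do not depend on $\ep$, and $g>0$ on $(0,\f)$. Therefore $\cH^g(X)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:tau}}\label{sec:tau}

\begin{proof}[Proof of Theorem \ref{thm:tau} (i)]
The function $\tau$ is analytic on $O$ and discontinuous at the points $\beta_r^\cs$. Let $\beta$ be any other point of $Z$. We claim that there are a constant $K$ and arbitrarily long words $\cs\in\La_e$ with
\begin{equation}\label{eq:near-jump}
|\beta-\beta_r^\cs|\le\max\{\beta,\beta_r^\cs\}^{K-|\cs|}.
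\end{equation}
For $\beta\in E_\f$, take the words with $\beta\in J^\cs$ and use Lemma \ref{lem:length} (i).

Otherwise, there is a map $\Theta$ such that every neighborhood of $\beta$ meets infinitely many of the intervals $J^{\Theta(\r)}$, $\r\in\cF$. Indeed, the disjoint closed intervals $J^{\cs'\bullet\r}$ have dense union in $J^{\cs'}\setminus I^{\cs'}$. So $\Theta=\Phi_{\cs'}$ works for $\beta_*^{\cs'}$, for the points $\beta_\ell^{\cs'\bullet\r}$, and on $E^{\cs'}$. In the same way some $\theta^k$ works at each point of $E$ and at each $\beta_\ell^\s$, $\s\in\cF_e$.

Hence for every $N$ there is a gap $G$ of order $N$ with $\beta\in\overline{J(\Theta,G)}$. Let $\r$ be the shortest Farey word with slope in $G$. Then $|\r|>N$, and $G$ is also a gap of order $|\r|-1$. Lemma \ref{lem:length} gives \eqref{eq:near-jump} for $\cs=\Theta(\r)$ and $K=2+|\Theta|$. This proves the claim.

Along these words $\beta_r^\cs\to\beta$. By Theorem \ref{thm:AK} (iv), Proposition \ref{prop:product} and \eqref{eq:near-jump}, the jump of $\tau$ at $\beta_r^\cs$ equals
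\[
\frac{\tau(\beta_r^\cs)}{(\beta_r^\cs)^{|\cs|}-1}\ge C^{-1}|\beta-\beta_r^\cs|,
\]
with $C$ depending only on $\beta$. Differentiability at $\beta$ would make this jump $o(|\beta-\beta_r^\cs|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tau} (ii)]
Let $\beta<\beta'$ lie in $B$, and let $L(\beta'-\beta)\le t<\tau(\beta)$. By \eqref{eq:sandwich}, all but countably many elements of $\K_\beta(t)$ belong to $\K_{\beta'}(t-L(\beta'-\beta))$. Hence $\tau(\beta')\ge\tau(\beta)-L(\beta'-\beta)$, and $F(\beta):=\tau(\beta)+(L+1)\beta$ is strictly increasing on $B$.

The Stieltjes measure of $F$ is absolutely continuous on $O$. To a Borel set of continuity points it assigns the Lebesgue measure of its image. So $F$ has no singular continuous part provided $F(Z\cap B)$ is null. On each of the null sets $E$ and $E^\cs$, the function $F$ agrees with a smooth function by Proposition \ref{prop:product}, so their images are null. On $E_\f\cap J^\cs\cap B$ the same proposition gives $|\tau-P_\cs|\le C\beta_0^{-|\cs|}$. Moreover $|P_\cs'|\le\sum_{n}n\beta_0^{-n}+1$ on $B$. By Lemma \ref{lem:length} (i), the image of $E_\f\cap J^\cs\cap B$ thus has diameter at most $C\beta_0^{-|\cs|}$. These bounds are summable by \eqref{eq:count}, and each point of $E_\f$ lies in infinitely many $J^\cs$. So $F(E_\f\cap B)$ is null. We conclude that
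\begin{equation}\label{eq:FTC}
\tau(\beta_1)-\tau(\beta_0)=\int_{\beta_0}^{\beta_1}\tau'(x)\,dx+\sum_{\beta_0\le x<\beta_1}\big(\tau(x+)-\tau(x)\big).
\end{equation}

Now let $\beta$ be interior to $I^\cs$ and put $\c:=\cs^-\L(\cs)^\f$. For $k\ge0$ we have $(\si^k\c)_\beta\le(\si^k\c)_{\beta_\ell^\cs}\le1$. Indeed, in base $\beta_\ell^\cs$ the tail $\L(\cs)^\f$ has value $1$, so $\si^k\c$ has value at most that of a shift of $\al(\beta_\ell^\cs)$. Therefore
\[
|\tau'(\beta)|\le\sum_{k\ge0}\sum_{i>k}c_i\beta^{-i}\le\sum_{k\ge0}\min\{\tau(\beta),\beta^{-k}\}\le\frac{\sqrt{1-1/\beta}}{1-\beta^{-1/2}}\le\frac2{\sqrt{1-1/\beta}}.
\]
Thus $\tau'$ is integrable near $1$. Since $\tau(1+)=0$ and all jumps are positive, letting $\beta_0\to1$ in \eqref{eq:FTC} shows that the jumps are summable and proves both assertions.
\end{proof}

\section{The entropy of lexicographic subshifts}\label{sec:entropy}

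In this section we prove the following estimate. By the entropy of a pair $(\c,\d)$ with $\c\lle\d$ we mean $h(\Sigma(\c,\d))$.

\begin{proposition}\label{prop:stability}
Let $M\in\N$ and $\ep>0$, and let $n$ be sufficiently large in terms of $M$ and $\ep$. Let $(\c,\d)$ and $(\c^*,\d^*)$ be pairs over $\{0,\dots,M\}$ with entropies $h$ and $h^*$. If $c_i=c_i^*$ and $d_i=d_i^*$ for all $i\le n$, then
\[
h\le\max\Big\{h^*+\ep\frac{\log n}n,\ (2+\ep)\frac{\log n}n\Big\}.
\]
\end{proposition}

\subsection{Admissible pairs}
Call $(\c,\d)$ \emph{admissible} if $\c,\d\in\Sigma(\c,\d)$.

\begin{lemma}\label{lem:retract}
To each pair $\c\lle\d$ one can assign an admissible pair $(\tilde\c,\tilde\d)$ of the same entropy, with digits in $[c_1,d_1]$, so that for every $n$ the first $n$ digits of $\tilde\c,\tilde\d$ depend only on the first $n$ digits of $\c,\d$.
\end{lemma}

\begin{proof}
On the lexicographic interval $[\c,\d]$ of a full shift containing $\c$ and $\d$, define $f(\x):=\min\{\max\{\si\x,\c\},\d\}$. Let $\iota(\x)$ be the sequence of first digits of $\x,f(\x),f^2(\x),\dots$. Then $\iota$ is non-decreasing, $\iota\circ f=\si\circ\iota$, and the first $n$ digits of $\iota(\x)$ depend only on those of $\x,\c,\d$. Put $\tilde\c:=\iota(\c)$ and $\tilde\d:=\iota(\d)$. The image of $\iota$ is a compact subset of $\Sigma(\tilde\c,\tilde\d)$, so the new pair is admissible.

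We show by induction on $m$ that each $\x\in\Sigma(\tilde\c,\tilde\d)$ shares its first $m$ digits with a point of the image. Suppose $\iota(\y)$ shares its first $m-1$ digits with $\si\x$. If $x_1\y\in[\c,\d]$, use $\iota(x_1\y)=x_1\iota(\y)$. If $x_1\y\prec\c$, then $x_1=c_1$ and $\y\lle f(\c)$. So $x_1\iota(\y)\lle\tilde\c\lle\x$, and we use $\tilde\c$. The case $x_1\y\succ\d$ is symmetric.

Hence $\iota$ maps onto $\Sigma(\tilde\c,\tilde\d)$. It is the identity on $\Sigma(\c,\d)$, and its other values end in $\tilde\c$ or $\tilde\d$. So the two subshifts differ by a countable set.
\end{proof}

\begin{lemma}\label{lem:kneading}
Let $(\c,\d)$ be admissible with entropy $h$. Write $Y=\Sigma(\c,\d)$ and $\ga(z)=\ga(\c,\d;z)$, and let $N_m$ be the number of words of length $m$ in $Y$. Then
\begin{equation}\label{eq:kneading}
(1-z)\,\ga(z)\sum_{m\ge0}N_mz^m=1\qquad\text{for }|z|<e^{-h}.
\end{equation}
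In particular $\ga$ has no zero in this disc, and $\ga(e^{-h})=0$ if $h>0$. Moreover, for $z\in(0,1)$ with $z\le e^{-h}$,
\begin{equation}\label{eq:unit}
\pi_z(\c)\le\pi_z(\y)\le\pi_z(\c)+1\qquad\forall\,\y\in Y.
\end{equation}
\end{lemma}

\begin{proof}
Consider two consecutive cylinders of length $m$ in $Y$. Let $\y$ be the largest element of the lower one and $\y'$ the smallest element of the upper one. Suppose they first differ in position $k$, and let $\w:=y_1\dots y_k$. For $i<k$, the $i$-th shifts of $\w\d$ and $\w^+\c$ lie between $\si^i\y$ and $\si^i\y'$. So both sequences belong to $Y$, which forces $\y=\w\d$ and $\y'=\w^+\c$. Thus $\pi_z(\y')-\pi_z(\y)=z^k\ga(z)$. Each $k\le m$ arises from exactly $N_k-N_{k-1}$ pairs of consecutive cylinders. Summing the increments of $\pi_z$ from $\c$ to $\d$ gives
\[
1-\ga(z)=\ga(z)\sum_{k=1}^m(N_k-N_{k-1})z^k+O(N_m|z|^m).
\]
Letting $m\to\f$ proves \eqref{eq:kneading}. Since $N_m\ge e^{hm}$, it follows that $\ga(e^{-h})=0$ if $h>0$. For $0<z<e^{-h}$ we have $\ga(z)>0$. The same summation from $\c$ to $\y$ and from $\y$ to $\d$ then gives $\pi_z(\c)\le\pi_z(\y)\le\pi_z(\d)<\pi_z(\c)+1$. The case $z=e^{-h}$ follows by continuity.
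\end{proof}

\subsection{Renormalization}
Let $(\c,\d)$ be admissible. Subtracting $c_1$ from every digit changes neither $\ga$ nor the entropy, so assume $c_1=0$. The pair has \emph{type $1$} if $d_1\ge2$. It has \emph{type $q\ge2$} if $\c=0\p0\dots$ and $\d=1\p1\dots$ for a word $\p$ of length $q-2$.

Every pair of positive entropy has a type. Otherwise $d_1=1$ and $\si\c\lge\si\d$. Then for each $m$ there is at most one word $\w$ of length $m$ such that both $0\w$ and $1\w$ occur, so $N_{m+1}\le N_m+1$.

For a pair of type $q$ define $\hat\c,\hat\d$ by
\begin{align*}
\hat c_i&:=c_{qi},&\hat d_i&:=d_{qi}&&\text{if }q\ge2,\\
\hat c_i&:=1+\textstyle\sum_{j\le i}(c_j-1),&\hat d_i&:=\textstyle\sum_{j\le i}(d_j-1)&&\text{if }q=1.
\end{align*}
Call the pair \emph{renormalizable} if $(\hat\c,\hat\d)$ is an admissible pair of binary sequences whose entropy is $q$ times that of $(\c,\d)$.

\begin{lemma}\label{lem:dichotomy}
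There is an absolute constant $K\ge1$ with the following property. If an admissible pair of type $q$ and entropy $h$ is not renormalizable, then $h>0$ and
\[
\frac12\le\frac{\ga(z)}{(1-z)(1-z^q)}\le2\qquad\text{for }0<z\le e^{-Kh}.
\]
\end{lemma}

\begin{proof}
Reflecting the digits by $i\mapsto d_1-i$ and exchanging $\c$ with $\d$ preserves $q$, $h$ and $\ga$. We refer to this as symmetry.

\medskip
\emph{Step 1: desubstitution.} Consider the substitutions $\chi_0:0\mapsto0,\ 1\mapsto01$ and $\chi_1:0\mapsto10,\ 1\mapsto1$. They are injective on words and strictly increasing on sequences. Suppose $q\ge2$. We claim that there are a composition $\chi$ of these maps and an admissible pair $\c'=00\dots$, $\d'=11\dots$ with
\begin{equation}\label{eq:reduce}
\begin{gathered}
\si\c=\chi(\si\c'),\qquad\si\d=\chi(\si\d'),\qquad\chi(\Sigma(\c',\d'))\subseteq\Sigma(\c,\d),\\
\chi(01)=\p01,\qquad\chi(10)=\p10.
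\end{gathered}
\end{equation}
If $\p$ is empty, take the identity. Otherwise assume by symmetry that $\p$ begins with $0$. Then $11$ does not occur in $\Sigma(\c,\d)$, so $\si\c=\chi_0(\u)$ and $\si\d=\chi_0(\v)$ for some sequences $\u\prec\v$. Their longest common prefix $\p'$ satisfies $\p=\chi_0(\p')0$. A sequence $\chi_0(\x)$ lies in $\Sigma(\c,\d)$ exactly when all its shifts beginning with $0$ lie between $\c=\chi_0(0\u)$ and $0\d=\chi_0(1\v)$. This happens exactly when $\x\in\Sigma(0\u,1\v)$. As $\c,0\d\in\Sigma(\c,\d)$, the pair $(0\u,1\v)$ is admissible. The claim follows by induction on $|\p|$.

If $q=1$, let $\chi$ be the identity and $(\c',\d'):=(\c,\d)$. Call a set $W$ of words a \emph{code} if its concatenations are uniquely decipherable and $W^\N\subseteq\Sigma(\c',\d')$. Every code satisfies
\begin{equation}\label{eq:kraft}
\sum_{\w\in W}e^{-h|\chi(\w)|}\le1,
\end{equation}
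because $\sum_k\big(\sum_{\w\in W}z^{|\chi(\w)|}\big)^k\le\sum_mN_mz^m<\f$ for $0<z<e^{-h}$. Put $\xi:=e^{-qh}$.

\medskip
\emph{Step 2: a formula for $\ga$ when $q\ge2$.} For a binary sequence $\x$, let $D(\x)$ be the set of $(i,j)\in\N^2$ such that $\x$ has a prefix with $j$ ones and fewer than $i$ zeros. Its complement in $\N^2$ consists of the $(i,j)$ such that $\x$ has a prefix with $i$ zeros and fewer than $j$ ones. For $z_0,z_1\in(0,1)$ put
\[
\cA_{z_0,z_1}(\x):=\sum_{(i,j)\in D(\x)}z_0^iz_1^j.
\]
Summing over $i$ shows that $\cA_{z,z}(\x)=z\pi_z(\x)/(1-z)$. Also $D(\chi_0(\x))=\{(i+j,j):(i,j)\in D(\x)\}$, so $\cA_{z_0,z_1}\circ\chi_0=\cA_{z_0,z_0z_1}$. The same argument for complements shows that $\cA_{z_0,z_1}\circ\chi_1-\cA_{z_0z_1,z_1}$ is constant. From now on let $z_i:=z^{|\chi(i)|}$, so that $z_0z_1=z^q$, and write $\cA:=\cA_{z_0,z_1}$. By \eqref{eq:reduce},
\begin{equation}\label{eq:area}
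\frac{\ga(z)}{1-z}=1+\cA(\si\c')-\cA(\si\d').
\end{equation}
If the runs of zeros in $\x,\x'$ have length at most $R_0$ and the runs of ones have length at most $R_1$, then
\begin{equation}\label{eq:cone}
(i,j)\in D(\x)\mathbin{\triangle}D(\x')\quad\Longrightarrow\quad j\le R_1i\ \text{ and }\ i\le R_0j.
\end{equation}

\medskip
\emph{Step 3: a criterion for renormalizability.} In this step and the next assume $d_1\le2$. Put $\s:=01$ if $q\ge2$, and $\s:=1$ if $q=1$. We show that the pair is renormalizable if
\begin{equation}\label{eq:box}
\Phi_\s(0^\f)\lle\c'\qquad\text{and}\qquad\d'\lle\Phi_\s(1^\f).
\end{equation}

For $q=1$, \eqref{eq:box} excludes the words $01^k0$ and $21^k2$, $k\ge0$. So the digits $0$ and $2$ alternate, the sequences $\hat\c,\hat\d$ are binary, and $\c'=\Phi_\s(\hat\c)$, $\d'=\Phi_\s(\hat\d)$.

For $q\ge2$, \eqref{eq:box} excludes the words $0(01)^k00$ and $1(10)^k11$, $k\ge0$. Cut $\si\c'$ and $\si\d'$ into blocks of length two. A first block equal to $00$ or $11$ would complete an excluded word in $\c'$ or $\d'$. So all blocks are $01$ or $10$. By \eqref{eq:reduce},
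\[
\c=0\,\p\,\hat c_1(1-\hat c_1)\,\p\,\hat c_2(1-\hat c_2)\cdots,\qquad\d=1\,\p\,\hat d_1(1-\hat d_1)\,\p\,\hat d_2(1-\hat d_2)\cdots,
\]
and again $\c'=\Phi_\s(\hat\c)$, $\d'=\Phi_\s(\hat\d)$.

In both cases $\hat c_1=0$ and $\hat d_1=1$. Let $\x$ be a shift of $\hat\c$ or $\hat\d$ that starts at the beginning of a run of equal digits. Then $\Phi_\s(\x)$ is a shift of $\c'$ or $\d'$, so $\hat\c\lle\x\lle\hat\d$. This implies the same inequalities for shifts starting inside a run. Hence $(\hat\c,\hat\d)$ is admissible. Finally $\ga(z)=(1-z)\ga(\hat\c,\hat\d;z^q)$, by \eqref{eq:gamma-renorm} or the last display. Comparing least positive zeros by Lemma \ref{lem:kneading} shows that $(\hat\c,\hat\d)$ has entropy $qh$.

\medskip
\emph{Step 4: a lower bound for $h$.} Our pair is not renormalizable, so \eqref{eq:box} fails. By symmetry we may assume $\c'\prec\Phi_\s(0^\f)=0\s^\f$. Write $\d'=\L(\s)^+\y$; then $\y\lge\c'$. Let $N\ge1$ be least such that $\c'$ and $\y$ do not both begin with $0\s^N$.

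If $\c'$ does not begin with $0\s^N$, its prefix of that length is smaller, and we put $W:=\{0\s^j:j\ge N\}$. Otherwise the prefix of $\y$ is larger than $0\s^N$, and we put $W:=\{0\s^jd_1:j\ge N\}$. In a sequence from $W^\N$, only the shifts beginning with $\s^-$ or $\L(\s)^+$ could leave $[\c',\d']$. The word $\s^-$ occurs exactly at the beginnings of the words of $W$, and these shifts exceed $\c'$. The word $\L(\s)^+$ occurs only for the second choice of $W$. It is then followed by $0\s^N$, so these shifts are smaller than $\d'$. Thus $W$ is a code, and \eqref{eq:kraft} gives $\sum_{j\ge N}\xi^{j+2}\le1$. Hence $h>0$ and
\begin{equation}\label{eq:xi}
\xi^{3N}\le\min\{\xi,1-\xi\}\le1/2.
\end{equation}

\medskip
\emph{Step 5: conclusion.} Let $0<z\le e^{-Kh}$ and $x:=z^q\le\xi^K$.

\emph{Case 1: $d_1\le2$ and $N\ge2$.} First let $q\ge2$. Then $\c'=001\dots$ and $\d'=110\dots$, so all runs have length at most $2$. The sequence $\si\c'$ begins with $(01)^{N-1}$, and $\si\d'$ begins with $10(01)^{N-1}$. Compare them with $(01)^\f$ and $10(01)^\f$, for which $\cA(10(01)^\f)-\cA((01)^\f)=x$. In each comparison, a pair $(i,j)$ in the symmetric difference has $k:=\min\{i,j\}\ge N$. By \eqref{eq:cone} there are at most $3k$ such pairs for each $k$. So \eqref{eq:area} gives
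\[
\Big|\frac{\ga(z)}{1-z}-(1-x)\Big|\le6\sum_{k\ge N}kx^k\le\frac{24\,x^{N/2}}{(1-x)^2}.
\]
For $q=1$ the final bound holds as well: $\c$ and $\d$ share their first $N$ digits with $01^\f$ and $201^\f$, and $\ga(01^\f,201^\f;z)=(1-z)^2$. By \eqref{eq:xi}, for $K\ge18$,
\[
x^{N/2}\le(\xi^{3N})^{K/6}\le2^{3-K/6}(1-x)^3.
\]
The assertion follows for large $K$.

\emph{Case 2: $d_1\ge3$, or $d_1\le2$ and $N=1$.} For $q=1$ the subshift contains $\{1,\dots,d_1-1\}^\N$, so $d_1-1\le1/\xi$. Together with \eqref{eq:xi}, this shows that $\xi\le0.7$ throughout Case 2. If $q=1$, then $|\ga(z)-1|\le d_1z/(1-z)=O(0.7^K)$ and $z\le0.7^K$, which suffices.

If $q\ge2$, let $R_0,R_1\in[2,\f]$ be the lengths of the initial runs of $\c'$ and $\d'$. They bound all runs in $\Sigma(\c',\d')$. The set $\{01^k:1\le k<R_1\}$ is a code, and its words have images of length at least $q$ under $\chi$. By \eqref{eq:kraft},
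\[
a:=\sum_{1\le k\le R_1}z_0z_1^k\le2\sum_{1\le k<R_1}z_0z_1^k\le2\xi^{K-1}.
\]
The sum of $z_0^iz_1^j$ over $i\le j\le R_1i$ is at most $\sum_{i\ge1}a^i=O(0.7^K)$. The range $j\le i\le R_0j$ is treated in the same way, using the code $\{0^k1:1\le k<R_0\}$. By \eqref{eq:area} and \eqref{eq:cone}, $\ga(z)/(1-z)=1+O(0.7^K)$. Since $x\le0.7^K$, the proof is complete.
\end{proof}

\subsection{Proof of Proposition \ref{prop:stability}}
Suppose the proposition fails. By Lemma \ref{lem:retract}, for a sequence of numbers $\ell\to\f$ there are a real number $n\in(0,e^\ell]$ and two admissible pairs that agree in all positions $i\le n$ and satisfy
\begin{equation}\label{eq:bad}
nh>(2+\ep)\ell,\qquad n(h-h^*)>\ep\ell.
\end{equation}
Write $\ga,\ga^*$ for their functions $\ga$. Constants now depend only on $M$. From \eqref{eq:bad} we get $e^{-\ell}\le h\le\log(M+1)$. Hence $n\to\f$ and
\begin{equation}\label{eq:small}
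(1-e^{-h})^2\ge C^{-1}e^{-2\ell},\qquad e^{-nh}=o(e^{-2\ell}).
\end{equation}

The pair $(\c,\d)$ has a type $q$. If $q>n$, then at $z=e^{-h}$ we would have $0=\ga(z)\ge1-z-z^n/(1-z)$, contradicting \eqref{eq:small} for large $\ell$. So $q\le n$, and both pairs have type $q$. If both are renormalizable, replace them by their renormalizations and replace $n$ by $n/q$. All the hypotheses, including \eqref{eq:bad}, are preserved with the same $\ell$. After the first replacement the pairs are binary, so each further one at least doubles $h$. The process therefore stops, and we may assume that Lemma \ref{lem:dichotomy} applies to at least one of the pairs.

Let $0<z\le e^{-h}$, $m:=\lfloor n\rfloor$ and $v:=|\pi_z(\c)-\pi_z(\c^*)|$. By \eqref{eq:unit}, $|\pi_z(\y)-\pi_z(\y^*)|\le1+v$ for all $\y\in\Sigma(\c,\d)$ and $\y^*\in\Sigma(\c^*,\d^*)$. Applying this to $\si^m\c$ and $\si^m\c^*$ gives $v\le z^m(1+v)$, so $v\le1$. Applying it also to $\si^m\d$ and $\si^m\d^*$, we obtain
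\begin{equation}\label{eq:close}
|\ga(z)-\ga^*(z)|\le4z^m\le Ce^{-nh}.
\end{equation}
In particular $0<\ga^*(e^{-h})\le Ce^{-nh}$. Put $P:=(1-e^{-h})(1-e^{-qh})$, so that $C^{-1}e^{-2\ell}\le P\le1$. Lemma \ref{lem:dichotomy}, \eqref{eq:small} and \eqref{eq:close} show that
\begin{equation}\label{eq:comparable}
C^{-1}P\le\ga^*(e^{-sh})\le CP\qquad\text{for }K\le s\le K+1.
\end{equation}

Let $\de:=(h-h^*)/(2h)\in(0,1/2]$. On the half-plane $\operatorname{Re}s>1-\de$ the function $\ga^*(e^{-sh})$ has no zeros, by Lemma \ref{lem:kneading}. Its modulus there is at most $1+M/(1-e^{-h/2})<e^{2\ell}$. Hence
\[
f(s):=2-\ell^{-1}\log\ga^*(e^{-sh}),
\]
with the branch that is real on the real axis, is holomorphic with positive real part on this half-plane. We have $f(1)\ge2+nh/\ell-o(1)$. So by \eqref{eq:bad}, for large $\ell$,
\begin{equation}\label{eq:f1}
f(1)\ge4+\ep/2\qquad\text{and}\qquad\de f(1)\ge\ep/2.
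\end{equation}

Pass to a subsequence along which $\de\to\de_*$ and $2-\ell^{-1}\log P\to A\in[2,4]$. By \eqref{eq:comparable}, $f\to A$ on $[K,K+1]$. Holomorphic functions with positive real part that are bounded at one point form a normal family. By Vitali's theorem, $f\to A$ at every point with $\operatorname{Re}s>1-\de_*$.

If $\de_*>0$, then $f(1)\to A\le4$, contradicting \eqref{eq:f1}. Suppose $\de_*=0$. Harnack's inequality in a half-plane gives $\de f(1)\le(\de+u)f(1+u)$ for each $u>0$. The right side tends to $Au\le4u$, and taking $u<\ep/8$ again contradicts \eqref{eq:f1}.\qed

\section{Proof of Theorem \ref{thm:joint}}\label{sec:joint}

Let $Y=\Sigma(\c,\d)$ have digits at most $M$ and positive entropy. Let $\u\prec\v$ be its least and greatest words of length $n$, and let $Y_n$ consist of the sequences of $Y$ in which neither occurs. We may take $\c=\min Y$ and $\d=\max Y$. The set $\Sigma(\u M^\f,\v0^\f)\setminus Y_n$ is countable. So Proposition \ref{prop:stability} gives, for large $n$ and uniformly in $Y$,
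\begin{equation}\label{eq:trim}
h(Y)\le\max\Big\{h(Y_n)+\ep\frac{\log n}n,\ (2+\ep)\frac{\log n}n\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:joint} (i)]
Fix $\ep\in(0,1/2)$, let $\de$ be small in terms of $\ep$ and $B$, and put $t_1:=\max\{t,\de^\ep\}$. We first show that
\begin{equation}\label{eq:step1}
\eta_\beta(t)-\eta_\beta(t_1)\le2\ep\,\Omega(\de).
\end{equation}
We may assume $t_1=\de^\ep$. Take $Y=\K_\beta(0)$ and $m:=\lfloor\ep\log_\beta(1/\de)\rfloor$. The sequences of $Y_m$ are greedy and avoid $0^m$, so $Y_m\subseteq\K_\beta(t_1)$. Apply \eqref{eq:trim} with $\ep^2$ in place of $\ep$. Since $h(Y)=\log\beta\ge\log\beta_0$, we get $h(Y_m)\ge\log\beta-\ep^2(\log m)/m$. Now \eqref{eq:step1} follows from \eqref{eq:raith}.

Next we show that
\begin{equation}\label{eq:step2}
\eta_\beta(t_1)-\eta_{\beta'}(t')\le\Big(\frac{2+\ep}{1-2\ep}+o(1)\Big)\Omega(\de).
\end{equation}
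We may assume that $Y:=\K_\beta(t_1)$ has positive entropy. Let $n:=\lfloor(1-2\ep)\log_\beta(1/\de)\rfloor$. If $\y\prec\y'$ in $Y$ first differ in position $k\le n$, then \eqref{eq:sandwich} gives
\[
(\y')_\beta-(\y)_\beta\ge\beta^{-k}(1+t_1-1)\ge\de^{1-\ep}.
\]
Comparing with $\min Y$ and $\max Y$, we find that $t_1+\de^{1-\ep}\le(\y)_\beta\le1-\de^{1-\ep}$ for all $\y\in Y_n$. Since $\de^{1-\ep}>(L+1)\de$, it follows that $t'\le(\y)_{\beta'}<1$ for all $\y\in Y_n$. As $Y_n$ is shift invariant, $Y_n\subseteq\K_{\beta'}(t')$. Now \eqref{eq:step2} follows from \eqref{eq:trim} and \eqref{eq:raith}, because replacing $\log\beta'$ by $\log\beta$ causes an error $O(\de)$.

Add \eqref{eq:step1} and \eqref{eq:step2}, and exchange the roles of $(\beta,t)$ and $(\beta',t')$. Since $\ep$ was arbitrary, (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint} (ii)]
The upper bound follows from (i), since $\eta_\beta(\tau(\beta))=0$. Let $\beta=\beta_*^\cs$, $m:=|\cs|$ and $\ca:=\L(\cs)$. Then $\al(\beta)=\ca^+\cs^-\ca^\f$ and $\tau(\beta)=(\cs^-\ca^\f)_\beta$. Write $\ca=\u\v$ and $\cs=\v\u$ with $|\u|<m$. Put
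\[
N:=\Big\lceil\frac{\log(1/\de)}{m\log\beta}\Big\rceil,\qquad k:=\Big\lfloor\frac N{\log N}\Big\rfloor,
\]
and let $W$ consist of the words
\[
\ca^+\cs^-\ca^i\u\,\cs^-\ca^j,\qquad N<i\le N+k,\quad1\le j\le k.
\]

Take $\y\in W^\N$ and mark the last digit of each displayed $\ca^+$ and $\cs^-$. The marks are at least $m$ places apart. Between one mark and the next, $\y$ follows $\cs^\f$ (after $\ca^+$) or $\ca^\f$ (after $\cs^-$). We claim that every block of length $m$ in $\y$, other than the displayed $\ca^+$ and $\cs^-$, lies in the interval $[\cs,\ca]$.

A block without a mark is a cyclic permutation of $\cs$. Suppose a block has the mark of $\cs^-$ in position $l<m$. Its first $l$ digits form $\w^-$, where $\w$ is the suffix of $\cs$ of length $l$. So the block is smaller than $\ca$. Since $\cs$ is Lyndon, $\w^-$ is at least the prefix of $\cs$ of length $l$. The remaining digits form a prefix of $\ca$, which is at least the suffix of $\cs$ of length $m-l$. So the block is at least $\cs$. The argument for a mark of $\ca^+$ is symmetric, and the claim follows.

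In particular, $\ca^+$ and $\cs^-$ occur only where displayed. So $W$ has $k^2$ elements and its concatenations are uniquely decipherable. The shifts of $\y$ beginning with $\ca^+$ are smaller than $\al(\beta)$, because $\ca^i\u\cs$ is a prefix of $\ca^\f$. Those beginning with $\cs^-$ begin with $\cs^-\ca^N$ or with $\cs^-\ca^j\ca^+$. Hence
\[
\cs^-\ca^N0^\f\lle\si^l\y\prec\al(\beta)\qquad\forall\,l\ge0.
\]
The sequence on the left is greedy, being a truncation of a shift of $\y$. Its value is at least $\tau(\beta)-\beta^{-Nm}\ge\tau(\beta)-\de$. Thus $W^\N\subseteq\K_\beta(\tau(\beta)-\de)$. The words of $W$ have length at most $(N+2k+4)m$, so by \eqref{eq:raith},
\[
\eta_\beta(\tau(\beta)-\de)\ge\frac{2\log k}{(N+2k+4)\,m\log\beta}=(2+o(1))\,\Omega(\de).\qedhere
\]
\end{proof}

\end{document}
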